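# Global regularity without symmetry for critical and supercritical dissipative wave equations in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $u_{tt}-\Delta u+|u_t|^{p-1}u_t=0$ is globally well-posed in $H^3(\mathbb R^3)\times H^2(\mathbb R^3)$ for $3\le p\le 2+\sqrt3$, with no symmetry or smallness assumption. The solutions obey uniform bounds and scatter. For the cubic damping $u_t^3$, all $C_c^\infty$ data give global $C^\infty$ solutions. For $p\ge3$, such results were known only for radial data. In every dimension and for every $p>1$ we also prove global well-posedness in $H^k\times H^{k-1}$ for $2<k<2+\frac1{2p}$. Both results follow from a new sharp inequality: $\int |v|^{p-1}v\,(-\Delta)^s v\ge0$ for all $v$ if and only if $s\le 1+\frac1{2p}$.

## 1. Introduction

Let $p>1$, $f(v)=|v|^{p-1}v$ and $\Box=\partial_t^2-\Delta$. We study real solutions of

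$$\Box u+f(u_t)=0\quad\text{in }(0,\infty)\times\mathbb R^n,\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1.1}$$

We write $Du=(u_t,\nabla u)$, $\Lambda=(-\Delta)^{1/2}$, $\|w\|_{\dot H^s}=\|\Lambda^sw\|_2$ and $H^\infty=\bigcap_m H^m$. We set

$$s_p=1+\frac1{2p},\qquad \mathcal D_s(v)=\int f(v)\,\Lambda^{2s}v\,dx .$$

### Known results

Lions and Strauss [7] (see also [5]) proved the following for all $n$ and $p$. For data in $H^1\times L^2$ there is a unique solution with $(u,u_t)\in C([0,\infty);H^1\times L^2)$ and $u_t\in L^{p+1}((0,\infty)\times\mathbb R^n)$. For two such solutions, $\|D(u-\tilde u)(t)\|_2$ is nonincreasing. Regularity in $H^k\times H^{k-1}$ propagates for $1\le k\le2$.

In $\mathbb R^3$ the scale-invariant Sobolev index is $k_c=\frac52-\frac1{p-1}$. So the $H^2\times H^1$ bound is critical for $p=3$ and supercritical for $p>3$. The best results on higher regularity in this range are these.

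* Todorova, Uğurlu and Yordanov [8] proved global regularity and scattering for $p=3$ and **radial** data.
* Wakasa and Yordanov [9] proved global existence in $H^3\times H^2$ for all $p\ge3$ and **radial** data, with
$$\sup_{t\geq0}\|Du(t)\|_{H^2}+\int_0^\infty\|Du(t)\|_\infty^2\,dt<\infty.\tag{1.2}$$

The proof in [9] reduces the equation to one space dimension and uses an estimate of Haraux. The non-radial problem with $k>2$ is described there as completely open. I know of no later progress on it, even for $p=3$.

### New results

We say that $u$ *scatters in $H^\sigma$* if $\|D(u-u^+)(t)\|_{H^\sigma}\to0$ as $t\to\infty$ for some finite-energy solution of $\Box u^+=0$.

**Theorem 1.** *Let $n=3$, $3\le p\le2+\sqrt3$, and let $(u_0,u_1)\in H^3\times H^2$ be arbitrary. Then (1.1) has a unique global solution with $\partial_{t,x}^\alpha u\in C([0,\infty);H^{3-|\alpha|})$ for $|\alpha|\le3$, and*
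$$\sup_{t\ge0}\|Du(t)\|_{H^2}<\infty .$$

*(a) If $p>3$, then $u_t\in L^{p-1}([0,\infty);L^\infty)$ and $u$ scatters in $H^2$.*

*(b) If $p=3$ and $(u_0,u_1)\in H^{k+1}\times H^k$ for an integer $k\ge2$, then $(u,u_t)\in C([0,\infty);H^{k+1}\times H^k)$, $\sup_t\|Du(t)\|_{H^k}<\infty$, and $u$ scatters in $H^\sigma$ for all $\sigma<k$. Data in $C_c^\infty$ give a solution in $C^\infty([0,\infty)\times\mathbb R^3)$.*

The next theorem passes the Lions–Strauss threshold $k=2$ for every power and every dimension.

**Theorem 2.** *Let $n\ge1$, $p>1$, $0\le s\le s_p$ and $(u_0,u_1)\in H^{s+1}\times H^s$. Then $\|Du(t)\|_{\dot H^s}$ is nonincreasing along the Lions–Strauss solution. If $s<s_p$, then $(u,u_t)\in C([0,\infty);H^{s+1}\times H^s)$, and the solution depends continuously on the data in this space, locally uniformly in time.*

Both theorems rest on the following inequality.

**Theorem 3.** *Let $n\ge1$ and $p>1$. For all real $v\in H^\infty(\mathbb R^n)$,*
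$$\|f(v)\|_{\dot H^{s_p}}^2\le C_p\,\|v\|_\infty^{p-1}\,\mathcal D_{s_p}(v).\tag{1.3}$$
*Moreover, for $s>0$ the following are equivalent:*

1. *$s\le s_p$;*
2. *$\mathcal D_s(v)\ge0$ for all real $v\in C_c^\infty(\mathbb R^n)$;*
3. *$e^{-\tau\Lambda^{2s}}$ is a contraction on real $L^{p+1}(\mathbb R^n)$ for all $\tau>0$.*

For $s\le1$, statement 2 follows from the classical Stroock–Varopoulos inequality; see also [1]. The usual proof relies on positivity of the heat kernel, which fails for $s>1$. Langer and Maz'ya [6] showed that differential operators of order greater than two do not generate contraction semigroups on $L^r$ for $r\neq2$.

For larger $p$, a standard perturbation argument extends the theorem of [9] to an open set of data.

**Proposition 4.** *Let $n=3$ and $p>3$. The set of data in $H^3\times H^2$ for which the conclusions of Theorem 1, including (a), hold is open and contains all radial data.*

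I do not prove global $H^3\times H^2$ regularity for arbitrary data when $p>2+\sqrt3$. The exponent $2+\sqrt3$ is the one for which $k_c=1+s_p$, and $s_p$ is optimal for the monotonicity in Theorem 2 (see the remark in Section 5.2).

## 2. The inequality in one dimension

Put $q=1+\frac1p\in(1,2)$, so that $2s_p=1+q$. Let $\phi(a)=|a|^{q-1}\operatorname{sgn}a$, the inverse function of $f$. Fix $v\in C_c^\infty(\mathbb R)$, $v\not\equiv0$, and put $g=f(v)\in C_c^1(\mathbb R)$. Then $\phi(g)=v$, and $g'=0$ wherever $g=0$. We write $g^h(x)=g(x+h)$. Constants in $O(\cdot)$ may depend on $v$.

Define

$$A=\int g'v'\,dx=(q-1)\int_{\{g\ne0\}}|g|^{q-2}g'^2\,dx,$$

$$Q(h)=\int(g^h-g)(v^h-v)\,dx=\int g\,(2v-v^h-v^{-h})\,dx .$$

Since $v$ is smooth, $Q(h)=Ah^2+O(h^4)$. By Plancherel's theorem,
$$Ah^2-Q(h)=\int(h^2\xi^2-2+2\cos h\xi)\,\hat v\,\overline{\hat g}\,d\xi .$$
Hence

$$\int_0^\infty\frac{Ah^2-Q(h)}{h^{2+q}}\,dh=\kappa\,\mathcal D_{s_p}(v),\qquad \kappa=\int_0^\infty\frac{h^2-2+2\cos h}{h^{2+q}}\,dh\in(0,\infty).\tag{2.1}$$

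We will bound (2.1) from below by an average of convexity defects of $|\cdot|^q$. For $\lambda\in[0,1]$ and $h\in\mathbb R$, let

$$Y=g-\lambda g^h,\qquad X=g-\lambda(g+hg'),\qquad R_h=g^h-g-hg',$$

so that $X-Y=\lambda R_h$. Define

$$B=|X|^q-|Y|^q-q\phi(Y)(X-Y)\ge0,\qquad \beta(h)=\int_0^1\frac{1-\lambda}{\lambda^2}\int_{\mathbb R}B\,dx\,d\lambda .$$

We prove that, with $c_p>0$,

$$c_p\|v\|_\infty^{1-p}\|g\|_{\dot H^{s_p}}^2\le\int_{\mathbb R}\frac{\beta(h)}{|h|^{2+q}}\,dh\le q\kappa\,\mathcal D_{s_p}(v).\tag{2.2}$$

This gives (1.3) for $v\in C_c^\infty(\mathbb R)$.

### Step 1. The lower bound

Let $G=\|g\|_\infty$ and $\omega(r)=r^2(2G+r)^{q-2}$. The function $\omega$ is increasing on $[0,\infty)$. The segment between $Y$ and $X$ lies within distance $2G+|R_h|$ of the origin. Since $q<2$, Taylor's formula with integral remainder gives

$$B\ge\tfrac{q(q-1)}2\lambda^2\omega(|R_h|),\qquad\text{so}\qquad \beta(h)\ge\tfrac{q(q-1)}4\int\omega(|R_h|)\,dx .$$

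The second difference $\delta_h^2g=g^h+g^{-h}-2g$ equals $R_h+R_{-h}$, and $|\delta_h^2g|\le4G$. Therefore

$$\omega(|R_h|)+\omega(|R_{-h}|)\ge\omega\big(\tfrac12|\delta_h^2g|\big)\ge\tfrac14(4G)^{q-2}|\delta_h^2g|^2 .$$

By Plancherel, $\int_0^\infty\|\delta_h^2g\|_2^2\,h^{-2-q}dh$ is a positive constant times $\|g\|_{\dot H^{s_p}}^2$. Also $G^{q-2}=\|v\|_\infty^{1-p}$. This proves the first inequality in (2.2).

### Step 2. An identity for $\beta$

Let $N(\lambda,h)=\|Y\|_q^q$ and $W=q\phi(Y)$. The function $N$ is $C^1$, and

$$\int Wg^h=-\partial_\lambda N,\qquad \int Wg=qN-\lambda\partial_\lambda N,\qquad \int Wg'=\lambda\int W(g^h)'=-\partial_hN.\tag{2.3}$$

The second formula uses $\int WY=qN$. The third uses $\int W\partial_xY=\int\partial_x|Y|^q=0$. Consequently

$$\int WR_h=-(1-\lambda)\partial_\lambda N-qN+h\,\partial_hN .$$

The right side does not change if a constant multiple of $(1-\lambda)^q$ is subtracted from $N$. Put

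$$F=\|Y\|_q^q-(1-\lambda)^q\|g\|_q^q,\qquad P=\|X\|_q^q-(1-\lambda)^q\|g\|_q^q .$$

Then
$$\int B\,dx=P-F+\lambda(1-\lambda)\partial_\lambda F+q\lambda F-\lambda h\,\partial_hF.$$
Since $\partial_\lambda\frac{(1-\lambda)^2}{\lambda}=-\frac{1-\lambda^2}{\lambda^2}$, this can be written as

$$\frac{1-\lambda}{\lambda^2}\int B\,dx=\frac{1-\lambda}{\lambda^2}P+\partial_\lambda\Big[\frac{(1-\lambda)^2}{\lambda}F\Big]-\frac{1-\lambda}{\lambda}\big[h\,\partial_hF-(1+q)F\big].\tag{2.4}$$

We have $P\ge0$, by convexity and $\int\phi(g)g'=0$. We also have $F(0,h)=0$, so (2.3) gives $|F|+|\partial_hF|=O(\lambda)$ uniformly in $h$. Finally,

$$\partial_\lambda F(0,h)=q\,\Gamma(h),\qquad \Gamma(h)=\int v\,(g-g^h)\,dx,\qquad \Gamma(h)+\Gamma(-h)=Q(h).$$

Define

$$\Pi(h)=\int_0^1\frac{1-\lambda}{\lambda^2}P\,d\lambda\in[0,\infty],\qquad \Theta(h)=\int_0^1\frac{1-\lambda}{\lambda}F\,d\lambda .$$

The function $\Theta$ is $C^1$, and $\Theta,\Theta'$ are bounded. Integrate (2.4) over $(\lambda_0,1)$ and let $\lambda_0\downarrow0$, using monotone convergence for the terms containing $B$ and $P$. We obtain

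$$\beta(h)=\Pi(h)-q\Gamma(h)-\big[h\Theta'(h)-(1+q)\Theta(h)\big].$$

For $h>0$ the bracket equals $h^{2+q}(h^{-1-q}\Theta)'$, and there is a symmetric formula for $h<0$. Thus, for $\varepsilon>0$,

$$\int_{|h|>\varepsilon}\frac{\beta(h)\,dh}{|h|^{2+q}}=\int_{|h|>\varepsilon}\frac{\Pi(h)\,dh}{|h|^{2+q}}-q\int_\varepsilon^\infty\frac{Q(h)\,dh}{h^{2+q}}+\frac{\Theta(\varepsilon)+\Theta(-\varepsilon)}{\varepsilon^{1+q}}.\tag{2.5}$$

### Step 3. The term $\Pi$

Let $\psi(y)=\int_{-1}^1(|r-y|^q-|r|^q)\,dr$. Then $\psi(0)=\psi'(0)=0$ and

$$\psi''(y)=q\,[\phi(1+y)+\phi(1-y)]\le2q .$$

For $|y|\le1$ this bound follows from concavity of $r\mapsto r^{q-1}$, and for $|y|>1$ from its subadditivity. Hence $\psi(y)\le qy^2$.

For $a\neq0$ and $b\in\mathbb R$, the substitution $h=\varepsilon/r$ gives

$$\int_{|h|>\varepsilon}\frac{|a-hb|^q-|a|^q}{|h|^{2+q}}\,dh=\frac{|a|^q}{\varepsilon^{1+q}}\,\psi\Big(\frac{\varepsilon b}a\Big)\le q\,\varepsilon^{1-q}|a|^{q-2}b^2 .$$

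Take $a=(1-\lambda)g(x)$ and $b=\lambda g'(x)$, and integrate in $x$. Points with $g(x)=0$ contribute nothing. Then integrate against $(1-\lambda)\lambda^{-2}d\lambda$ and use $\int_0^1q(1-\lambda)^{q-1}d\lambda=1$. The result is

$$\int_{|h|>\varepsilon}\frac{\Pi(h)\,dh}{|h|^{2+q}}\le\frac{A}{q-1}\,\varepsilon^{1-q}.\tag{2.6}$$

### Step 4. The term $\Theta$

We claim that

$$\Theta(h)=\tfrac12Ah^2+O(|h|^3)\qquad(h\to0).\tag{2.7}$$

Define

$$\Sigma(a,b)=\int_0^1\frac{1-\lambda}\lambda\Big(|a-\lambda b|^q-(1-\lambda)^q|a|^q\Big)d\lambda,$$

$$K(a,b)=\Sigma(a,b)+\frac{|b|^q-|a|^q}{q+1}-\frac12(b-a)\big(\phi(b)-\phi(a)\big).$$

Since $\|g^h\|_q=\|g\|_q$, we have $\Theta(h)-\frac12Q(h)=\int K(g,g^h)\,dx$. The function $K$ is continuous, homogeneous of degree $q$, and satisfies $K(-a,-b)=K(a,b)$.

We examine $K$ near the diagonal. For $b>0$,

$$\partial_b\Sigma(1,b)=-q\int_0^1(1-\lambda)\phi(1-\lambda b)\,d\lambda=-\frac{|1-b|^q(1-b)-1+(q+1)b}{(q+1)b^2}.$$

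So $\Sigma(1,\cdot)$ is $C^3$ near $b=1$. Its value and first two derivatives there are $0$, $-\frac q{q+1}$ and $\frac{q-1}{q+1}$. It follows that $K(1,1)=\partial_bK(1,1)=0$ and

$$\partial_b^2K(1,1)=\frac{q-1}{q+1}+\frac{q(q-1)}{q+1}-(q-1)=0 .$$

Thus $K(1,b)=O(|b-1|^3)$ near $b=1$.

Let $\chi(a)=|a|^{q/3}\operatorname{sgn}a$. The function $|\chi(b)-\chi(a)|^3$ is also homogeneous of degree $q$. On the unit circle it vanishes only where $a=b$, and there exactly to third order. By compactness,

$$|K(a,b)|\le C\,|\chi(b)-\chi(a)|^3\qquad\text{for all }a,b\in\mathbb R .$$

It remains to show that $w=\chi(g)=|v|^{(p+1)/3}\operatorname{sgn}v$ satisfies $\|w^h-w\|_3=O(|h|)$.

If $p\ge2$, this holds because $w$ is Lipschitz and compactly supported. If $1<p<2$, put

$$w_\delta=\int_0^v(y^2+\delta^2)^{\frac{p-2}6}dy,\qquad z_\delta=\int_0^v(y^2+\delta^2)^{\frac{p-2}2}dy .$$

Then $w_\delta\to\frac3{p+1}w$ pointwise as $\delta\to0$, and $|z_\delta|\le|v|^{p-1}/(p-1)$. Hence

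$$\|w_\delta'\|_3^3=\int z_\delta'\,|v'|v'=-2\int z_\delta\,|v'|v''$$

is bounded uniformly in $\delta$. Fatou's lemma gives $\|w^h-w\|_3=O(|h|)$. This proves (2.7).

### Step 5. Conclusion

Insert (2.6) and (2.7) into (2.5). Since $\big(\frac1{q-1}+1\big)\varepsilon^{1-q}=q\int_\varepsilon^\infty h^{-q}dh$, we get

$$\int_{|h|>\varepsilon}\frac{\beta(h)\,dh}{|h|^{2+q}}\le q\int_\varepsilon^\infty\frac{Ah^2-Q(h)}{h^{2+q}}\,dh+O(\varepsilon^{2-q}).$$

Let $\varepsilon\to0$ and use (2.1). This proves the second inequality in (2.2). ∎

## 3. Proof of Theorem 3

**Inequality (1.3).** Let $v\in C_c^\infty(\mathbb R^n)$, $g=f(v)$ and $e\in S^{n-1}$. Apply (2.2) on each line parallel to $e$, and integrate over these lines:

$$\int|e\cdot\xi|^{2s_p}|\hat g|^2\,d\xi\le C_p\|v\|_\infty^{p-1}\int|e\cdot\xi|^{2s_p}\,\hat v\,\overline{\hat g}\,d\xi .$$

The average of $|e\cdot\xi|^{2s_p}$ over $e$ is a positive multiple of $|\xi|^{2s_p}$, so (1.3) follows.

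For $v\in H^\infty$, take $v_j\in C_c^\infty$ converging to $v$ in $H^{n+3}$. Then $v_j\to v$ uniformly, while $f(v_j)\to f(v)$ and $\Lambda^{2s_p}v_j\to\Lambda^{2s_p}v$ in $L^2$. Fatou's lemma gives (1.3).

**2 ⇔ 3.** Write $S_\tau=e^{-\tau\Lambda^{2s}}$. If 2 holds, it extends to $H^\infty$ by approximation. For $v\in H^\infty$ we then have

$$\frac d{d\tau}\|S_\tau v\|_{p+1}^{p+1}=-(p+1)\mathcal D_s(S_\tau v)\le0,$$

and 3 follows by density. If 3 holds, Hölder's inequality gives

$$\int f(v)\,(v-S_\tau v)\,dx\ge0\qquad(v\in H^\infty).\tag{3.1}$$

Dividing by $\tau$ and letting $\tau\to0$ gives 2.

**1 ⇒ 2.** For $s=s_p$ this follows from (1.3). In particular, (3.1) holds for $s=s_p$. For $0<s<s_p$, integrate that inequality in $\tau$ using

$$|\xi|^{2s}=c\int_0^\infty\big(1-e^{-\tau|\xi|^{2s_p}}\big)\tau^{-1-s/s_p}\,d\tau,\qquad c>0 .$$

**2 ⇒ 1.** We first reduce to $n=1$. Test 2 with $v(x_1)\eta(x'/R)$, where $0\not\equiv\eta\in C_c^\infty(\mathbb R^{n-1})$. By Plancherel and dominated convergence, $R^{1-n}\mathcal D_s$ of this function tends to $\|\eta\|_{p+1}^{p+1}\mathcal D_s(v)$ as $R\to\infty$. So 2, and hence 3, holds on $\mathbb R$.

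By duality, $S_\tau$ is then a contraction on $L^q(\mathbb R)$. The argument for 3 ⇒ 2 gives

$$\int\phi(g)\,\Lambda^{2s}g\,dx\ge0\qquad\text{for every real Schwartz function }g.\tag{3.2}$$

We contradict (3.2) by concentrating a perturbation at a simple zero, in the spirit of [6]. Since $\phi$ is not a polynomial, its Fourier transform is not supported at the origin. So there is a real $\zeta$ with $\hat\zeta\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\int\phi(y)\Lambda^{2s}\zeta(y)\,dy<0$. After multiplying $\zeta$ by a small positive constant, we have

$$L:=\int\phi\big(y+\zeta(y)\big)\,\Lambda^{2s}\zeta(y)\,dy<0 .$$

Choose $g_0\in C_c^\infty$ with $g_0(x)=x$ near $0$, and let $g_\delta=g_0+\delta\zeta(\cdot/\delta)$. Then

$$\int\phi(g_\delta)\Lambda^{2s}g_\delta=\int\phi(g_\delta)\Lambda^{2s}g_0+\delta^{1+q-2s}\int\phi\big(\delta^{-1}g_0(\delta y)+\zeta(y)\big)\Lambda^{2s}\zeta(y)\,dy .$$

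As $\delta\to0$, the first term on the right stays bounded, and the last integral tends to $L$ by dominated convergence. If $2s>1+q$, the sum tends to $-\infty$, contradicting (3.2). Hence $s\le s_p$. ∎

## 4. Proof of Theorem 2

The case $s=0$ is the Lions–Strauss theorem. Let $u$ be their solution and $v=u_t$. For $\tau>0$ put

$$e_\tau(t)=\int\big(1-e^{-\tau|\xi|^{2s_p}}\big)|\widehat{Du}(t,\xi)|^2\,d\xi .$$

We first show that $e_\tau$ is nonincreasing.

Let $J=J_\varepsilon$ be spatial convolution with a standard even mollifier. Solve

$$\Box u^\varepsilon+Jf(Jv^\varepsilon)=0,\qquad v^\varepsilon=u^\varepsilon_t,$$

with data $(u_0,u_1)$. The map $w\mapsto Jf(Jw)$ is Lipschitz on bounded subsets of $L^2$, and

$$\tfrac12\|Du^\varepsilon(t)\|_2^2+\int_0^t\|Jv^\varepsilon\|_{p+1}^{p+1}=\tfrac12\|Du(0)\|_2^2 .$$

So $u^\varepsilon$ is global. Since $Jv^\varepsilon(t)\in H^\infty$, inequality (3.1) with $s=s_p$ shows that the analogue of $e_\tau$ for $u^\varepsilon$ is nonincreasing.

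Next, $\Box(u^\varepsilon-Ju)=-J\big(f(Jv^\varepsilon)-f(v)\big)$ belongs to $L^1_{\rm loc}([0,\infty);L^2)$. The linear energy identity and the monotonicity of $f$ give

$$\begin{aligned}\tfrac12\|D(u^\varepsilon-Ju)(t)\|_2^2&=\tfrac12\|(1-J)Du(0)\|_2^2-\int_0^t\!\!\int\big(f(Jv^\varepsilon)-f(v)\big)(Jv^\varepsilon-J^2v)\\&\le\tfrac12\|(1-J)Du(0)\|_2^2+\|f(Jv^\varepsilon)-f(v)\|_{L^q_{t,x}}\|v-J^2v\|_{L^{p+1}_{t,x}} .\end{aligned}$$

The $L^q$ norm is bounded uniformly in $\varepsilon$, so the right side tends to $0$. Hence $Du^\varepsilon(t)\to Du(t)$ in $L^2$, and $e_\tau(t)\le e_\tau(0)$. Starting from an arbitrary time shows that $e_\tau$ is nonincreasing.

Since $e_\tau/\tau\uparrow\|Du\|_{\dot H^{s_p}}^2$ as $\tau\downarrow0$, the case $s=s_p$ follows.

For $0<s<s_p$, let $\gamma(y)=\int_0^y(1-e^{-\tau})\tau^{-1-s/s_p}d\tau$. This function is bounded and strictly increasing, with $\gamma(0)=0$. For each $\delta\in(0,\infty]$,

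$$\int|\xi|^{2s}\gamma(\delta|\xi|^{2s_p})|\widehat{Du}(t)|^2d\xi=\int_0^\delta e_\tau(t)\,\tau^{-1-s/s_p}d\tau$$

is nonincreasing in $t$. Taking $\delta=\infty$ gives the monotonicity of $\|Du\|_{\dot H^s}$. Taking $\delta=R^{-2s_p}$ gives

$$\gamma(1)\sup_{t\ge0}\int_{|\xi|\ge R}|\xi|^{2s}|\widehat{Du}(t)|^2d\xi\le\int|\xi|^{2s}\gamma\big((|\xi|/R)^{2s_p}\big)|\widehat{Du}(0)|^2d\xi .$$

The right side tends to $0$ as $R\to\infty$, uniformly on compact sets of data in $H^{s+1}\times H^s$. On frequencies $|\xi|\le R$, continuity in time and in the data follows from the case $s=0$. This proves the remaining assertions. ∎

## 5. Global regularity in $\mathbb R^3$

From now on $n=3$, $p\ge3$ and $v=u_t$. Mixed norms $L^aL^b$ are taken in time and space, in that order.

### 5.1. Linear estimates

Call $(a,b)$ *admissible* if $2<a\le\infty$ and $\frac1a+\frac1b=\frac12$. The Strichartz estimates [3] give $\|e^{it\Lambda}\varphi\|_{L^aL^b}\lesssim\|\varphi\|_{\dot H^{2/a}}$. For admissible $(a,b)$ and $(\tilde a,\tilde b)$, on any interval starting at $t_0$, they also give

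$$\|w_t\|_{L^aL^b}\lesssim\|Dw(t_0)\|_{\dot H^{2/a}}+\|\Lambda^{2/a+2/\tilde a}\,\Box w\|_{L^{\tilde a'}L^{\tilde b'}} .\tag{5.1}$$

We also use the known estimate (see [2])

$$\|w_t\|_{L^rL^\infty}\lesssim\|Dw(t_0)\|_{\dot H^{3/2-1/r}}+\|\Box w\|_{L^1\dot H^{3/2-1/r}},\qquad2<r<\infty.\tag{5.2}$$

The constants do not depend on the interval.

For completeness we derive (5.2). Let $\|\varphi\|_{\dot H^{3/2-1/r}}=1$, fix $2<a<r$, and let $P_M$ be the dyadic Littlewood–Paley projections. The Strichartz and Bernstein inequalities show that

$$m(t)=\sup_MM^{1/a-1/r}\|P_Me^{it\Lambda}\varphi\|_\infty$$

satisfies $\int m^a\,dt\lesssim\sum_M(M^{3/2-1/r}\|P_M\varphi\|_2)^a\lesssim1$. Moreover,

$$\|e^{it\Lambda}\varphi\|_\infty\lesssim\sum_M\min\big(M^{1/r},\,m(t)M^{1/r-1/a}\big)\lesssim m(t)^{a/r}.$$

So $\|e^{it\Lambda}\varphi\|_{L^rL^\infty}\lesssim1$, and Duhamel's formula gives (5.2).

### 5.2. Local theory

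Since $p\ge3$, we have $f'\in C^2$. The chain rule and the inequality $\|\nabla z\|_4^2\lesssim\|z\|_\infty\|z\|_{H^2}$ give the standard bounds

$$\|f(z)\|_{H^2}\lesssim\|z\|_\infty^{p-1}\|z\|_{H^2},\tag{5.3}$$

$$\|f(z)-f(\tilde z)\|_{H^2}\lesssim M^{p-1}\|z-\tilde z\|_{H^2}+M^{p-2}\big(\|z\|_{H^2}+\|\tilde z\|_{H^2}\big)\|z-\tilde z\|_\infty,\tag{5.4}$$

where $M=\|z\|_\infty+\|\tilde z\|_\infty$. Since $H^2\subset L^\infty$, the map $f$ is Lipschitz on bounded subsets of $H^2$.

The contraction principle therefore gives a unique maximal solution $(u,u_t)\in C([0,T^*);H^3\times H^2)$, depending continuously on the data. Its norm is unbounded if $T^*<\infty$. The equation gives $u_{tt}\in C([0,T^*);H^1)$ and $u_{ttt}\in C([0,T^*);L^2)$.

By (5.3) and Gronwall's inequality,

$$\|Du(t)\|_{H^2}\le\|Du(0)\|_{H^2}\exp\Big(C\int_0^t\|v\|_\infty^{p-1}\Big).\tag{5.5}$$

Thus, if $v\in L^{p-1}([0,T^*);L^\infty)$, then $T^*=\infty$, $Du$ is bounded in $H^2$, and $f(v)\in L^1([0,\infty);H^2)$.

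Whenever $f(v)\in L^1([0,\infty);H^\sigma)$ with $\sigma\geq0$, the solution scatters in $H^\sigma$, with

$$u^+(t)=u(t)-\int_t^\infty\frac{\sin((t-t')\Lambda)}{\Lambda}f(v(t'))\,dt' .$$

For $z\in H^2$ and $0\le s\le2$ we read $\mathcal D_s(z)$ as $\int\Lambda^sf(z)\,\Lambda^sz$. By (5.4) and density, (1.3) holds on $H^2$. The linear energy identity gives

$$\tfrac12\|Du(t)\|_{\dot H^s}^2+\int_0^t\mathcal D_s(v)\,dt'=\tfrac12\|Du(0)\|_{\dot H^s}^2,\qquad0\le s\le2.\tag{5.6}$$

*Remark.* If $s_p<s\le2$, Theorem 3 provides $u_1\in C_c^\infty$ with $\mathcal D_s(u_1)<0$. By (5.6), $\|Du(t)\|_{\dot H^s}$ initially increases for the data $(0,u_1)$.

### 5.3. Proof of global existence and of Theorem 1(a)

Let $E=\|Du(0)\|_{H^{s_p}}$, which we may assume positive. Let $d(t)=\mathcal D_0(v(t))+\mathcal D_{s_p}(v(t))$. Both terms are nonnegative, so (5.6) gives

$$\sup_{t<T^*}\|Du(t)\|_{H^{s_p}}^2+\int_0^{T^*}d(t)\,dt\le CE^2.\tag{5.7}$$

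Combining (1.3) with the elementary bound $\|f(v)\|_2^2\le\|v\|_\infty^{p-1}\mathcal D_0(v)$, we get

$$\|f(v(t))\|_{H^{s_p}}\le C\|v(t)\|_\infty^{(p-1)/2}d(t)^{1/2}.$$

Suppose that $2<r<\infty$ and $\frac32-\frac1r\le s_p$. Then (5.2) and the Cauchy–Schwarz inequality give, on every compact interval $I\subset[0,T^*)$,

$$\|v\|_{L^r(I;L^\infty)}\le C_0\Big(E+\|v\|_{L^{p-1}(I;L^\infty)}^{(p-1)/2}\Big(\int_Id\Big)^{1/2}\Big).\tag{5.8}$$

**The case $3<p\le2+\sqrt3$.** We may take $r=p-1$, because

$$\frac32-\frac1{p-1}\le1+\frac1{2p}\iff p^2-4p+1\le0 .$$

Choose $\delta>0$ with $\delta(3C_0E)^{(p-1)/2}\le E$. By (5.7), we can split $[0,T^*)$ into finitely many intervals $[t_j,t_{j+1})$, on each of which $\int d\le\delta^2$.

On such an interval, $Z(t)=\|v\|_{L^{p-1}([t_j,t];L^\infty)}$ is continuous and starts at $0$. By (5.8), $Z\le3C_0E$ implies $Z\le2C_0E$. Hence $Z\le2C_0E$ on the whole interval.

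Summing over the intervals gives $v\in L^{p-1}([0,T^*);L^\infty)$. By Section 5.2, this proves Theorem 1 for $p>3$.

**The case $p=3$.** Here $s_p=\frac76$, and we take $r=3$. By (5.7), (5.8) and Hölder's inequality,

$$\|v\|_{L^3(I;L^\infty)}\le C_0E+CE\,|I|^{1/6}\|v\|_{L^3(I;L^\infty)} .$$

So $\|v\|_{L^3(I;L^\infty)}\le2C_0E$ whenever $|I|\le(2CE)^{-6}$. If $T^*$ were finite, $\int_0^{T^*}\|v\|_\infty^2$ would be finite, and (5.5) would allow us to continue the solution. Hence $T^*=\infty$.

### 5.4. Proof of Theorem 1(b)

Let $p=3$. The bound $\|v^3\|_{H^k}\lesssim\|v\|_\infty^2\|v\|_{H^k}$, the local theory in $H^{k+1}\times H^k$ and Gronwall's inequality show that this regularity persists for all time. For $C_c^\infty$ data this holds for every $k$, and the equation then gives smoothness in $t$.

It remains to prove the uniform bounds and scattering. Below, space-time norms are taken on $[0,T]$. Constants may depend on the data but not on $T$. Put

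$$Y_j=1+\sup_{0\le t\le T}\|Du(t)\|_{H^j}.$$

**Step 1: Strichartz bounds.** By (5.6) with $s=0$ and $s=1$,

$$v\in L^4([0,\infty)\times\mathbb R^3),\qquad v\nabla v\in L^2([0,\infty)\times\mathbb R^3).$$

Let $(a,b)$ be admissible with $a<\infty$. Then $(b,a)$ is admissible too. On any interval, (5.1) with $(\tilde a,\tilde b)=(b,a)$ gives

$$\|v\|_{L^aL^b}\lesssim E+\|\nabla(v^3)\|_{L^{b'}L^{a'}}\lesssim E+\|v\|_{L^aL^b}\|v\nabla v\|_{L^2L^2}.$$

Split $[0,\infty)$ into finitely many intervals on which the last factor is small, and absorb the last term. We obtain $v\in L^a([0,\infty);L^b)$. This is the absorption argument that [9] applies to the radial $L^2L^\infty$ estimate. Taking $(a,b)=(3,6)$ gives $v^3\in L^1([0,\infty);L^2)$.

**Step 2: a sublinear estimate.** We claim that for $0<\sigma<\mu\le k$,

$$\|v^3\|_{L^1\dot H^\sigma}\lesssim\|v\|_{L^\infty\dot H^\mu}^{\sigma/\mu}.\tag{5.9}$$

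Put $\theta=\sigma/\mu$, $b=\frac8{1-\theta}$, $c=\frac4{1+\theta}$ and $\frac1a=\frac12-\frac1b$. Then $\frac2b+\frac1c=\frac12$. The fractional Leibniz rule [4] and the Gagliardo–Nirenberg inequality give

$$\|\Lambda^\sigma(v^3)\|_2\lesssim\|v\|_b^2\|\Lambda^\sigma v\|_c\lesssim\|v\|_b^2\,\|v\|_4^{1-\theta}\,\|v\|_{\dot H^\mu}^\theta .$$

Since $\frac2a+\frac{1-\theta}4=1$, Hölder's inequality in time and Step 1 give (5.9).

**Step 3: the bound on $Y_2$.** By (5.7), $v$ is bounded in $H^{7/6}$. Interpolating with $H^2$ gives $\|v\|_{L^\infty\dot H^{8/5}}\lesssim Y_2^{13/25}$.

Apply (5.1) to $\nabla u$ with $(a,b)=(4,4)$ and $\tilde a=\infty$. Then use (5.9) with $\sigma=\frac32$ and $\mu=\frac85$:

$$\|\nabla v\|_{L^4L^4}\lesssim1+\|v^3\|_{L^1\dot H^{3/2}}\lesssim Y_2^{\frac{13}{25}\cdot\frac{15}{16}}=Y_2^{39/80}.$$

On the other hand,

$$\mathcal D_2(v)=\int\Delta(v^3)\,\Delta v=3\int\big(v\Delta v+|\nabla v|^2\big)^2-3\int|\nabla v|^4\ge-3\|\nabla v\|_4^4 .$$

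So (5.6) gives $Y_2^2\lesssim Y_2^{39/20}$, and therefore $Y_2\lesssim1$.

**Step 4: induction.** Let $3\le j\le k$ and suppose that $Y_{j-1}\lesssim1$. For a spatial multi-index with $|\alpha|=j$,

$$\Box\partial^\alpha u+3v^2\partial^\alpha v=\mathcal R_\alpha .$$

Here $\mathcal R_\alpha$ is a linear combination of products $\partial^{\alpha_1}v\,\partial^{\alpha_2}v\,\partial^{\alpha_3}v$ with $|\alpha_1|\le j-1$ and $|\alpha_2|,|\alpha_3|\le j-2$.

For $|\nu|=\ell-1$ with $1\le\ell\le j$, estimates (5.1) and (5.9) give

$$\|\partial^\nu v\|_{L^3L^6}\lesssim1+\|v^3\|_{L^1\dot H^{\ell-1/3}}\lesssim Y_\ell^{1-\frac1{3\ell}} .$$

Hence $\|\mathcal R_\alpha\|_{L^1L^2}\lesssim Y_j^{1-1/(3j)}$. The term $3v^2\partial^\alpha v$ has the favourable sign in the energy identity for $\partial^\alpha u$. Therefore $Y_j\lesssim Y_j^{1-1/(3j)}$, and $Y_j\lesssim1$.

Thus $\sup_t\|Du(t)\|_{H^k}<\infty$. By Step 1 and (5.9), $v^3\in L^1([0,\infty);H^\sigma)$ for all $\sigma<k$, which gives scattering. Theorem 1 is proved. ∎

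### 5.5. Proof of Proposition 4

By Section 5.2, the set in question consists of the data for which $u_t\in L^{p-1}([0,T^*);L^\infty)$. It contains all radial data, by (1.2) and because $p-1>2$.

Let $\tilde u$ be a solution with data in this set, and let $K_0=\sup_t\|\tilde u_t(t)\|_{H^2}$. Let $u$ be another solution. Consider an interval $[t_0,t_1)$ on which $\|\tilde u_t\|_{L^{p-1}L^\infty}\le\eta$, and put

$$Z(t)=\sup_{[t_0,t]}\|D(u-\tilde u)\|_{H^2}+\|u_t-\tilde u_t\|_{L^{p-1}([t_0,t];L^\infty)} .$$

As long as $u$ exists, the energy estimate, (5.2) and (5.4) give, with $C\ge1$,

$$Z(t)\le CZ(t_0)+C\big(\eta+Z(t)\big)^{p-2}\big(\eta+K_0+Z(t)\big)Z(t).$$

Fix $\eta>0$ with $C(2\eta)^{p-2}(2\eta+K_0)\le\frac12$. If $Z(t_0)<\eta/(2C)$, a continuity argument gives $Z\le2CZ(t_0)$. By (5.5), $u$ then continues through the interval.

Finitely many such intervals cover $[0,\infty)$. Hence all data sufficiently close to those of $\tilde u$ belong to the set. ∎
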